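\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Exact fluctuations of the stochastic box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stochastic box-ball system is a version of the Takahashi--Satsuma soliton automaton whose carrier sometimes fails to pick up a ball. Keating, Kim, Loeser and Lyu, who introduced it, asked for the precise asymptotics of the expected position of each ball in a system of $d$ balls, and for the diffusive limit when the carrier may also fail to put a ball down. We answer both questions. The limit is a system of obliquely reflected Brownian motions with a parameter $q\in(-1,1)$, which is negative for the original model, and we compute the law of each of its coordinates. We also prove that the balls have GUE Tracy--Widom fluctuations when their number grows as a small power of time. The proofs use neither monotonicity nor an exact solution of the discrete model. Collisions of more than two balls are controlled by reversing the carrier and bounding the production of entropy.
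\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The box-ball system (BBS) of Takahashi and Satsuma \cite{TS} is a cellular automaton in which balls on the integer lattice organise themselves into solitons. It is one of the simplest integrable systems, and is tied both to the Korteweg--de Vries equation and to solvable vertex models (see \cite{IKT}). Much is now understood about its evolution from a random initial configuration, see \cite{CKST,FNRW} for example. Recently, Keating, Kim, Loeser and Lyu \cite{KKLL} placed the randomness in the dynamics, by letting the carrier miss each ball with a fixed probability. Solitons then break up and form again, and the balls spread out diffusively. Our purpose is to determine exactly how they do so.

We first define the model. Fix $a\in(0,1)$, $b\in(0,1]$ and a capacity $K\in\{2,3,\dots,\infty\}$, and place $d$ balls at distinct sites of $\mathbb{Z}$. In one time step, a carrier starts empty to the left of all the balls and visits the sites in increasing order.
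\begin{itemize}
\item At an occupied site, if it holds fewer than $K$ balls, it picks the ball up with probability $a$.
\item At an empty site, if it holds at least one ball, it puts one down with probability $b$.
\end{itemize}
Otherwise it moves on, and all its choices are independent. We write $X_1(n)<\dots<X_d(n)$ for the occupied sites after $n$ steps. The stochastic BBS of \cite{KKLL} is the case $b=1$, and the deterministic BBS corresponds to $a=b=1$. Set
\begin{equation}\label{params}
v=\frac ab,\qquad \sigma^2=\frac{a(2-a-b)}{b^2},\qquad q=1-a-b\in(-1,1).
\end{equation}
The first two quantities are the mean and variance of the jump of an isolated ball.

It is shown in \cite{KKLL} that, when $b=1$, the diffusively rescaled system converges to a reflected Brownian motion. Two problems are left open there that concern us here. The first is to find precise asymptotics for the expected position of the $i$th of $d$ balls. The authors point out that, already for three balls, it is unclear how often the last ball belongs to a soliton of size two. The second is to find the diffusive limit when the carrier can fail to put balls down.

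We begin with the second problem. On $\mathcal{C}=\{y\in\mathbb{R}^d:y_1\le\dots\le y_d\}$, consider the process
\begin{equation}\label{rbm}
Y_i(t)=y_i+B_i(t)+L_{i-1}(t)-qL_i(t),\qquad 1\le i\le d.
\end{equation}
Here $B$ is a standard Brownian motion in some filtration, and $L_0=L_d=0$. For $1\le i<d$, the process $L_i$ is adapted, continuous and non-decreasing, starts from $0$, and increases only when $Y_i=Y_{i+1}$. Such a process exists and is unique in law (see Section \ref{limitsec}). When $q<0$, a collision pushes \emph{both} particles to the right. This is what remains of the higher speed of a soliton of size two.

\begin{thm}\label{thmlimit}
Fix $d$ and the initial configuration. As $n\to\infty$,
\[\left(\frac{X_i(\lfloor nt\rfloor)-vnt}{\sigma\sqrt n}\right)_{1\le i\le d,\ t\ge0}\]
converges in distribution, locally uniformly, to the process \eqref{rbm} started from $0$.
\end{thm}

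For $b=1$ this convergence is due to \cite{KKLL}, and we give a different proof. To solve the first problem we need the law of $Y_i(1)$. Write
\[[k]=1+q+\dots+q^{k-1},\qquad [k]!=[1]\cdots[k],\qquad \qb dk=\frac{[d]!}{[k]!\,[d-k]!},\]
the last being zero if $k>d$. Let $\varphi$ be the standard normal density, and define
\begin{equation}\label{Fdef}
F_k(x)=\frac{[k]!}{k!\,q^{k(k-1)/2}}\int_{(-\infty,x]^k}\det\left[\varphi\left(\frac{y_j-qy_l}{1-q}\right)\right]_{j,l=1}^k dy,
\end{equation}
with the limit as $q\to0$ understood when $q=0$. For $1\le i\le k$, put
\[c_{i,k}=(-1)^{k-i}q^{(k-i)(k-i+1)/2}\qb{k-1}{i-1}.\]

\begin{thm}\label{thmlaw}
For every $q\in(-1,1)$ and $1\le i\le d$, the process \eqref{rbm} started from $0$ satisfies
\[\PP\left(Y_i(1)\le x\right)=\sum_{k=i}^dc_{i,k}\qb dk F_k(x),\qquad x\in\mathbb{R}.\]
In particular, $F_d$ is the distribution function of the leading particle.
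\end{thm}

Let $m_k$ be the mean of the law $F_k$. It is a finite combination of expected maxima of explicit Gaussian vectors, see \eqref{mk}. The first three values are
\begin{equation}\label{m123}
m_1=0,\quad m_2=\frac{2}{(1+q)\sqrt\pi},\quad m_3=\frac{27(1+q)}{2\sqrt{\pi[3]}\,\big(2[3]^{3/2}+(1-q)(1+2q)(2+q)\big)}.
\end{equation}

\begin{cor}\label{cormean}
Fix $d$ and the initial configuration, and set $\mu_i=\sum_{k=i}^dc_{i,k}\qb dk m_k$.\\
(a) For $1\le i\le d$,
\[\EE X_i(n)=vn+\sigma\mu_i\sqrt n+o(\sqrt n).\]
(b) Suppose that $b=1$, so that $q=-a$. For $1\le i<d$,
\[\EE\,\#\{1\le m\le n:X_{i+1}(m)=X_i(m)+1\}=\sqrt{\frac{1-a}{a}}\Bigg(\sum_{j=i+1}^dq^{j-i-1}\mu_j\Bigg)\sqrt n+o(\sqrt n).\]
\end{cor}

\begin{rem}
For the last two balls, the sum in (b) is just $m_d$. By Lemma \ref{collisions}, the expected number of steps at which an adjacent pair has another ball nearby is $o(\sqrt n)$, so (b) counts solitons of size two. Thus a third ball multiplies the time that the last ball spends in such a soliton by $m_3/m_2$. This ratio tends to $27/16$ as $a\to0$, and to $1$ as $a\to1$.
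\end{rem}

Our last result lets the number of balls grow with time. It exhibits the fluctuations of the Kardar--Parisi--Zhang class in the stochastic BBS.

\begin{thm}\label{thmtw}
There is an absolute constant $\alpha>0$ with the following property. Let $i=i(n)$ and $d=d(n)$ satisfy $i\to\infty$ and $i\le d\le n^\alpha$, and let the $d$ balls start anywhere in $[-n^{1/4},n^{1/4}]$. Then
\[\frac{X_i(n)-vn-2\sqrt{v(1+v)\,ni}}{\sqrt{v(1+v)\,n}\;i^{-1/6}}\]
converges in distribution to the GUE Tracy--Widom law.
\end{thm}

\begin{rem}
Theorem \ref{thmtw} is analogous to the universality theorems for last passage percolation in thin rectangles \cite{BS,BM,Sui}. Those rest on a variational formula that is monotone and Lipschitz in the noise, and we have no such formula when $q<0$. Like \cite{Sui}, we use Lindeberg's method. The required smoothness comes from combining an exact formula for the limit with Markov's inequality for polynomials.
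\end{rem}

\begin{rem}\label{capone}
The capacity $K=1$ gives the stochastic six-vertex model. If $a<b$, which includes the case $b=1$ of \cite{KKLL}, then Theorem \ref{thmlimit} and Corollary \ref{cormean}(a) remain true with $q=(1-b)/(1-a)$. The one change needed is noted after Lemma \ref{onestep}.
\end{rem}

Section \ref{discretesec} contains the estimates for the discrete system and the proof of Theorem \ref{thmlimit}. Theorem \ref{thmlaw} and Corollary \ref{cormean} are proved in Section \ref{exactsec}, and Theorem \ref{thmtw} in Section \ref{growsec}. In Section \ref{connsec} we explain how our formulae relate to those known for $q\ge0$, and Section \ref{oq} lists some open questions.

Throughout, $|\cdot|$ is the maximum norm, $e_1,\dots,e_d$ is the standard basis, and $0^0=1$. A scalar subtracted from a vector is subtracted from each coordinate. The letters $C$ and $\gamma$ denote positive constants that depend only on $a$ and $b$, and may change from line to line. We take $n\ge\max\{d,3\}$, and write $f\preceq g$ if $|f|\le C(d\log n)^{C_0}g$ for an absolute constant $C_0$.

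\section{Dynamics of finitely many balls}\label{discretesec}

In this section we show that, up to a small error, the balls interact only in pairs. All the estimates are uniform in the initial configuration and polynomial in $d$, as will be needed in Section \ref{growsec}. Let $\mathcal{X}=\{x\in\mathbb{Z}^d:x_1<\dots<x_d\}$, let $P$ be the transition matrix of $X$, and let $G_i(x)=x_{i+1}-x_i$ be the $i$th gap.

\subsection{Reversing the carrier}
The deterministic BBS is undone by a carrier that runs from right to left \cite{TS}. This was combined with the reversibility of the carrier to produce invariant measures in \cite{CKST}. We need the following stochastic form of that argument.

\begin{lem}\label{reverse}
For every $y\in\mathcal{X}$, we have $\sum_{x\in\mathcal{X}}P(x,y)=1$.
\end{lem}
\begin{proof}
In a sweep from $x$ to $y$, the load between the sites $j$ and $j+1$ must be $\#\{i:x_i\le j\}-\#\{i:y_i\le j\}$. So $P(x,y)$ is a product of one factor for each site. A right-to-left sweep from $y$ to $x$ must carry the same loads. A site whose state does not change contributes the same factor to both sweeps. A pick-up in one sweep, with factor $a$, is a drop in the other, with factor $b$. Since a sweep has as many pick-ups as drops, the two sweeps have equal probability. Now sum over $x$.
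\end{proof}

\subsection{One step of the dynamics}
Let $\Delta=X(1)-X(0)$, and set
\[r_i=e_{i+1}-qe_i,\qquad \omega(g)=v(1-b)^{g-1}.\]
Note that \eqref{rbm} reads $Y=y+B+\sum_iL_ir_i$.

\begin{lem}\label{onestep}
There is a choice of $\rho=\lceil Cd\log n\rceil$ such that, for every $x\in\mathcal{X}$,
\begin{equation}\label{tail}
\EE_x|\Delta|^6\le Cd^6,\qquad \PP_x(|\Delta|>\rho)\le n^{-10}.
\end{equation}
Moreover, if $N=N(x)$ is the number of $i$ with $G_i(x)\le\rho$, then
\begin{align}
\Big|\EE_x\Delta-v-\sum_{i:\,G_i\le\rho}\omega(G_i)r_i\Big|&\le C\big(d\,\one_{\{N\ge2\}}+n^{-2}\big),\label{drift}\\
\big|\EE_x(\Delta_i-v)(\Delta_j-v)-\sigma^2\one_{\{i=j\}}\big|&\le C\big(d^2\one_{\{N\ge1\}}+n^{-2}\big).\label{cov}
\end{align}
\end{lem}
\begin{proof}
The number of balls left behind by the carrier equals the number it has met minus its load. In particular $\Delta_i\ge0$. Once the carrier has passed $x_i$, its load is positive for as long as fewer than $i$ balls have been left behind, and during this period each empty site receives a ball with probability $b$. At most $d$ sites are occupied. Hence $\Delta_i$ is stochastically dominated by $d$ plus a sum of $d$ independent geometric variables of mean $1/b$. It follows that $\EE_xe^{\gamma|\Delta|}\le e^{Cd}$, which gives \eqref{tail}. The same bounds apply to systems with fewer balls.

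Cut the configuration into clusters at the gaps larger than $\rho$, and run an independent sweep for each cluster. If no ball moves by more than $\rho$, then each carrier is empty before it reaches the next cluster, and these sweeps form a sweep of the whole system. The two evolutions can therefore be coupled to agree with probability at least $1-dn^{-10}$. By Cauchy--Schwarz, their first two moments differ by at most $Cd^2(dn^{-10})^{1/2}\le Cn^{-2}$. This proves \eqref{drift} and \eqref{cov} when $N=0$. In view of \eqref{tail}, it only remains to compute the drift of a single pair.

Put the two balls at $0$ and $g$, and compare them with two non-interacting balls that have their own carriers. The evolutions can be coupled to agree unless the first ball is still being carried on arrival at $g$, an event of probability $a(1-b)^{g-1}$. Given this event, the non-interacting balls end at mean positions
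\[g-1+1/b,\qquad g+a/b.\]
The true carrier picks up the second ball with probability $a$, since $K\ge2$. So the true balls end at mean positions
\[g+a/b,\qquad g+(1+a)/b.\]
The differences are $-q/b$ and $1/b$. The excess drift of the pair is thus $\omega(g)(-q,1)$, as claimed.
\end{proof}

If $K=1$, the true mean positions are $g$ and $g+1/b$. The lemma then holds with $q$ as in Remark \ref{capone}, and with $\omega$ multiplied by $1-a$.

\subsection{Time spent in collisions}
Since $P$ is doubly stochastic, the entropy of $X(n)$ increases. It can only grow logarithmically, and this forces the law of $X(n)$ to be smooth at most times. The use of entropy production to control a Dirichlet form is familiar from \cite{GPV}.

\begin{lem}\label{collisions}
For every initial configuration,
\[\sum_{m<n}\PP\big(N(X(m))\ge1\big)\preceq n^{1/2},\qquad \sum_{m<n}\PP\big(N(X(m))\ge2\big)\preceq n^{1/3}.\]
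\end{lem}
\begin{proof}
Let $p_m$ be the law of $X(m)$, let $f_m=\sqrt{p_m}$, and let $H_m=-\sum p_m\log p_m$. A non-negative integer variable with mean $\mu$ has entropy at most $1+\log(1+\mu)$. By \eqref{tail}, each $H_m$ is therefore finite, and $H_n\le Cd\log n$. Lemma \ref{reverse} gives
\begin{align*}
H_{m+1}-H_m&=\sum_{x,y}P(x,y)\left(p_m(x)\log\frac{p_m(x)}{p_{m+1}(y)}-p_m(x)+p_{m+1}(y)\right)\\
&\ge\sum_{x,y}P(x,y)\big(f_m(x)-f_{m+1}(y)\big)^2,
\end{align*}
where we used $s\log(s/t)-s+t\ge(\sqrt s-\sqrt t)^2$.

Suppose that $x$ and $x'=x+e_i$ both lie in $\mathcal{X}$. We claim that
\begin{equation}\label{overlap}
\sum_y\min\{P(x,y),P(x',y)\}\ge ab(1-a).
\end{equation}
The two configurations differ only at two neighbouring sites, where they read $10$ and $01$. Let the two carriers make the same choices before these sites. If they arrive empty, then each has probability at least $ab(1-a)$ of leaving $01$ behind and departing empty. If they arrive with load $w\ge1$, then each has probability at least $b(1-a)$ of leaving $11$ behind and departing with load $w-1$. After that they can again make the same choices, and \eqref{overlap} follows.

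Every $x$ belongs to at most $2d$ such pairs. Comparing both $f_m(x)$ and $f_m(x')$ with $f_{m+1}(y)$, we obtain
\[\mathcal{D}_m:=\sum_{i}\sum_{x,\,x+e_i\in\mathcal{X}}\big(f_m(x+e_i)-f_m(x)\big)^2\le Cd\,(H_{m+1}-H_m).\]
Hence $\sum_{m<n}\mathcal{D}_m\preceq1$.

Let $s_i=e_{i+1}+\dots+e_d$. Adding $s_i$ raises $G_i$ by one and fixes the other gaps. It can be done inside $\mathcal{X}$ by at most $d$ single moves, starting from the right. So
\[\sum_{x\in\mathcal{X}}\big(f_m(x+s_i)-f_m(x)\big)^2\le d^2\mathcal{D}_m.\]
Now let $S=\{G_i=g,\ G_j=g'\}$ with $i\ne j$, and let $J\ge1$ be an integer. The sets $S+ks_i+ls_j$ with $0\le k,l<J$ are disjoint, so one of them has $p_m$-measure at most $J^{-2}$. It is reached from $S$ in fewer than $2J$ steps through disjoint sets. The triangle inequality and Cauchy--Schwarz then give $\sqrt{p_m(S)}\le J^{-1}+(2J\cdot2d^2\mathcal{D}_m)^{1/2}$. The same argument applies to a single gap, and we arrive at
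\[p_m(G_i=g)\le \frac2J+2Jd^2\mathcal{D}_m,\qquad p_m(G_i=g,\ G_j=g')\le \frac2{J^2}+8Jd^2\mathcal{D}_m.\]
Take $J=\lceil n^{1/2}\rceil$ in the first bound and $J=\lceil n^{1/3}\rceil$ in the second. Summing over $m<n$, over $i,j$ and over $g,g'\le\rho$ finishes the proof.
\end{proof}

\subsection{The diffusive limit}\label{limitsec}
The gaps $Z_i=Y_{i+1}-Y_i$ of \eqref{rbm} satisfy $Z_i=Z_i(0)+B_{i+1}-B_i+(QL)_i$, where
\[(Qw)_i=(1+q)w_i-w_{i-1}-qw_{i+1},\qquad w_0=w_d=0.\]
We have $\langle w,Qw\rangle=\frac{1+q}{2}\sum_{i=1}^d(w_i-w_{i-1})^2$. Thus $Q$ is positive definite, and so it is completely-$\mathcal{S}$, meaning that each principal submatrix sends some positive vector to a positive vector. We use two results about such matrices.
\begin{enumerate}
\item[(i)] \cite[Theorem 1.3]{TaW}. For any non-degenerate covariance and any starting point, the semimartingale reflected Brownian motion $Z$ in the orthant with reflection matrix $Q$ exists. Its joint law with its pushing process $L$ is unique.
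\item[(ii)] \cite[Theorem 5.1]{Wil}. Let $z=u+Q\ell$, where the paths are right-continuous with left limits and $z\ge0$. Suppose that each $\ell_i$ is non-negative and non-decreasing, and increases only when $z_i\le\delta$. Then the oscillations of $z$ and $\ell$ on any interval are at most $C_Q(\mathrm{Osc}(u)+\delta)$, where $C_Q$ depends only on $Q$.
\end{enumerate}

By (i), a solution of \eqref{rbm} is obtained by taking $\bar B=d^{-1/2}\sum_i B_i$ independent of $(Z,L)$. This independence holds for every solution. Indeed, tilt the measure by $\exp(\int h\,d\bar B-\frac12\int h^2)$, with $h$ a deterministic step function of compact support. The differences $B_{i+1}-B_i$ remain Brownian motions with the same covariance, so by (i) the law of $(Z,L)$ does not change. Independence follows because these exponentials span a dense subspace of $L^2(\sigma(\bar B))$. Hence $(Y,L)$ is unique in law.

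\begin{proof}[Proof of Theorem \ref{thmlimit}]
Apply Lemmas \ref{onestep} and \ref{collisions} with $\lceil n\log n\rceil$ in place of $n$, so as to cover all the times $m\le nT$ for any fixed $T$. Define
\[\ell_i(m)=\sum_{l=1}^m\omega\big(G_i(X(l))\big)\one_{\{G_i(X(l))\le\rho\}},\]
and let $M$ be the martingale part of $X$. By \eqref{drift} and Lemma \ref{collisions},
\[X(m)-vm=X(0)+M(m)+\sum_i\ell_i(m)r_i+R(m),\qquad \EE\max_{m\le nT}|R(m)|=o(\sqrt n).\]
The same two lemmas show that the predictable covariance of $M$ at time $\lfloor nt\rfloor$, divided by $\sigma^2n$, converges in $L^1$ to $t$ times the identity. The increments of $M$ have bounded sixth moments. By the martingale central limit theorem, $M(\lfloor n\,\cdot\rfloor)/(\sigma\sqrt n)$ converges to a standard Brownian motion.

Apply (ii) to the gaps of $X$, with $\delta=\rho=o(\sqrt n)$. It shows that the rescaled triple $(X(m)-vm,M(m),\ell(m))$ is tight, with continuous limit points $(Y,B,L)$. Any such limit satisfies \eqref{rbm} with $y=0$. If $Y_{i+1}>Y_i$ on a compact interval, then the corresponding discrete gap eventually exceeds $\rho$ there, and so $L_i$ is constant there. Since the rescaled martingales are bounded in $L^2$, the process $B$ is a martingale in the filtration of $(Y,B,L)$, and hence a Brownian motion in it. Uniqueness in law identifies the limit.
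\end{proof}

For later use, note that (ii) also bounds $|X(n)-vn|+|\ell(n)|$ by a constant multiple of
\[|X(0)|+\max_{m\le n}|M(m)|+\max_{m\le n}|R(m)|+\rho.\]
Thus $(X(n)-vn)/\sqrt n$ and $\ell(n)/\sqrt n$ are uniformly integrable.

\section{Distribution of the limiting process}\label{exactsec}

We now solve the backward equation of \eqref{rbm} for a suitable family of terminal conditions. The solution is built from a contour integral of the kind used for exclusion processes in \cite{BCS,TW08}, and for $0<q<1$ in \cite{SS}. When $q<0$, additional poles lie in the way of the usual contour deformation, and we have to show that they are harmless.

\subsection{A contour integral}
Set $I_0=1$ and, for $\xi\in\mathbb{C}^k$,
\begin{equation}\label{Idef}
I_k(\xi)=\int\prod_{j<l}\frac{z_l-z_j}{z_l-qz_j}\prod_{j=1}^ke^{\xi_jz_j+z_j^2/2}\frac{dz_j}{2\pi\mathrm{i}z_j}.
\end{equation}
The variables run upwards along vertical lines on which $\re z_j>0$ for all $j$, and $\re(z_l-qz_j)>0$ for $j<l$. These conditions define a convex set of real parts, which contains $(c,\dots,c)$ for every $c>0$. So $I_k$ does not depend on the choice of lines, and it is entire. We write $\Lambda_k(A)=(CkA)^{Ck^2}$.

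\begin{lem}\label{contour}
(a) If $\xi\in\mathbb{R}^k$, $\zeta\in\mathbb{C}^k$, $A\ge\max\{1,|\xi|\}$ and $|\zeta|\le4$, then $|I_k(\xi+\zeta)|\le\Lambda_k(A)$.\\
(b) The function $I_k$ is bounded on $\{\xi\in\mathbb{R}^k:\xi_1\ge\dots\ge\xi_k\}$. On this set,
\[\big|I_k(\xi)-\one_{\{\xi_k>0\}}\big|\le e^{-\gamma|\xi_k|}\qquad\text{whenever }|\xi_k|\ge Ck^3.\]
\end{lem}
\begin{proof}
For (a), put all the lines at $\re z_j=1/A$. Each factor in the denominator has modulus at least $(1-|q|)/A$, and $|e^{(\xi_j+\zeta_j)z_j}|\le e^{1+4|z_j|}$. There are at most $k^2$ linear factors in each of the numerator and the denominator, and integrating against the Gaussian gives the bound.

The same computation applies to any integral of this shape with real $\xi$, provided that $|\re z_j|\le1$ and the denominators have modulus at least $\gamma/A$. It gives the bound $\Lambda_k(A)\exp(\sum_j\xi_j\re z_j)$.

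For (b), let $A=|\xi|$, so that $A=-\xi_k$ or $A=\xi_1$. Assume that $A\ge1$, and also that $A\ge2/|q|$ if $q<0$. We claim that
\begin{equation}\label{recursion}
\begin{aligned}
|I_k(\xi)|&\le\Lambda_k(A)e^{-\gamma A}&&\text{if }A=-\xi_k,\\
|I_k(\xi)-I_{k-1}(\xi_2,\dots,\xi_k)|&\le\Lambda_k(A)e^{-\gamma A}&&\text{if }A=\xi_1.
\end{aligned}
\end{equation}
For the first line, take $\re z_k=1$, and $\re z_j=1/A$ for $j<k$.

For the second, start with all the lines at $1/A$. Fix distinct values of $z_2,\dots,z_k$, and move $z_1$ to the line $\re z_1=-1$. On that line $\re(z_l-qz_1)=1/A+q$ has modulus at least $1/A$, so the new integral is at most $\Lambda_k(A)e^{-A}$. The pole at $z_1=0$ contributes $I_{k-1}(\xi_2,\dots,\xi_k)$. If $q\ge0$, no other pole is crossed.

If $q<0$, we also cross the poles $z_1=z_l/q$ for $2\le l\le k$. The residue there of the factors involving $z_1$ is
\[\frac{1-q}{q}\exp\left(\frac{\xi_1z_l}{q}+\frac{z_l^2}{2q^2}\right)\prod_{j\ne1,l}\frac{z_j-z_l/q}{z_j-z_l}.\]
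Each denominator $z_j-z_l$ cancels against a numerator in \eqref{Idef}. The remaining denominators have the form $z_j$ or $z_{j'}-qz_j$. As $q<0$, these do not vanish while all the variables have positive real part. We may therefore move $z_l$ to $\re z_l=1$. The coefficient of $z_l$ in the exponent is
\[\xi_l+\xi_1/q\le-\left(|q|^{-1}-1\right)A.\]
Since $|q|<1$, this term too is at most $\Lambda_k(A)e^{-\gamma A}$, and \eqref{recursion} is proved.

Boundedness follows from (a) and \eqref{recursion} by induction on $k$. For the last assertion, apply \eqref{recursion} repeatedly. If $\xi_k>0$, we are always in the second case and end at $I_0=1$. If $\xi_k<0$, we reach the first case, at the latest when one variable remains. At each stage $A\ge|\xi_k|$, and $k\Lambda_k(A)e^{-\gamma A}\le e^{-\gamma A/2}$ once $A\ge Ck^3$.
\end{proof}

\subsection{Solution of the backward equation}
Fix $x\in\mathbb{R}$. For $t>0$ and $y\in\mathbb{R}^d$, define
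\begin{equation}\label{Udef}
U_k(t,y)=\sum_{1\le i_1<\dots<i_k\le d}q^{\sum_j(i_j-j)}I_k\left(\frac{x-y_{i_1}}{\sqrt t},\dots,\frac{x-y_{i_k}}{\sqrt t}\right).
\end{equation}
We need two identities, valid for integers $h\ge0$:
\begin{equation}\label{qid}
\sum_{1\le i_1<\dots<i_k\le h}q^{\sum_j(i_j-j)}=\qb hk,\qquad \sum_{k\ge i}c_{i,k}\qb hk=\one_{\{h\ge i\}}.
\end{equation}
The first is the generating function of partitions in a rectangle. For the second, set $c_{k+1,k}=0$. The $q$-Pascal rule gives
\[c_{i,k}-c_{i+1,k}=(-1)^{k-i}q^{(k-i)(k-i-1)/2}\qb ki.\]
Gauss's inversion formula says that the sum of these numbers against $\qb hk$ is $\one_{\{h=i\}}$, and it remains to telescope.

\begin{prop}\label{backward}
For $1\le i\le d$, the function $V=\sum_{k=i}^dc_{i,k}U_k$ satisfies
\begin{equation}\label{pde}
\partial_tV=\tfrac12\sum_j\partial_j^2V,\qquad r_j\cdot\nabla V=0\quad\text{on }\{y_j=y_{j+1}\}.
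\end{equation}
Moreover, $V(t,y)=\PP_y(Y_i(t)\le x)$ for all $t>0$ and $y\in\mathcal{C}$.
\end{prop}
\begin{proof}
For $y\in\mathbb{R}^k$, let $u(t,y)=I_k((x-y_1)/\sqrt t,\dots,(x-y_k)/\sqrt t)$. After rescaling the variables, $u$ is the integral \eqref{Idef} with exponentials $e^{(x-y_j)z_j+tz_j^2/2}$. It therefore solves the heat equation. Take all the lines to be equal. The operator $\partial_{j+1}-q\partial_j$ cancels the denominator $z_{j+1}-qz_j$. If $y_j=y_{j+1}$, what remains is antisymmetric in $z_j$ and $z_{j+1}$, and so the integral vanishes.

Now apply $\partial_{j+1}-q\partial_j$ to \eqref{Udef} at a point where $y_j=y_{j+1}$. An index set containing both $j$ and $j+1$ contributes zero, as we have just seen, and so does one containing neither. The other sets are paired by replacing $j$ with $j+1$. This multiplies the weight by $q$, and so the two contributions cancel. This proves \eqref{pde}.

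Let $\eta>0$. By It\^o's formula and \eqref{pde}, the process $V(t+\eta-s,Y(s))$, $0\le s\le t$, is a local martingale. It is bounded, by Lemma \ref{contour}(b). Hence
\[V(t+\eta,y)=\EE_yV(\eta,Y(t)).\]
If $y'\in\mathcal{C}$ has no coordinate equal to $x$, then Lemma \ref{contour}(b) and \eqref{qid}, with $h=\#\{j:y'_j\le x\}$, show that $V(\eta,y')\to\one_{\{y'_i\le x\}}$ as $\eta\to0$. Bounded convergence proves the claim whenever $x$ is not an atom of any $Y_j(t)$. It extends to all $x$ by right-continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlaw}]
By \eqref{qid}, we have $U_k(1,0)=\qb dk I_k(x,\dots,x)$. So it suffices to show that $I_k(x,\dots,x)=F_k(x)$. The left-hand side is continuous in $q$, and we may assume that $q\ne0$.

Take equal lines in \eqref{Idef}, and average the integrand over permutations of the variables. The identity \cite[III.(1.4)]{Mac}
\[\sum_{\pi\in S_k}\prod_{j<l}\frac{z_{\pi(j)}-qz_{\pi(l)}}{z_{\pi(j)}-z_{\pi(l)}}=[k]!\]
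and Cauchy's determinant formula turn its rational part into
\[\frac{[k]!}{k!}\prod_{j\ne l}\frac{z_l-z_j}{z_l-qz_j}\prod_j\frac1{z_j}=\frac{[k]!\,(1-q)^k}{k!\,q^{k(k-1)/2}}\det\left[\frac1{z_j-qz_l}\right].\]
Write $(z_j-qz_l)^{-1}=\int_0^\infty e^{-w_j(z_j-qz_l)}dw_j$, and use $\int e^{sz+z^2/2}\,dz/(2\pi\mathrm{i})=\varphi(s)$. This gives
\[I_k(x,\dots,x)=\frac{[k]!\,(1-q)^k}{k!\,q^{k(k-1)/2}}\int_{[0,\infty)^k}\det\big[\varphi(x-w_j+qw_l)\big]\,dw.\]
The substitution $y_j=x-(1-q)w_j$ yields \eqref{Fdef}.
\end{proof}

We record one more form of $F_k$. Let $\psi_0,\psi_1,\dots$ be the orthonormal Hermite functions, with $\psi_0^2=\varphi$. For a $k$-element set $S\subset\{0,1,\dots\}$, let $\|S\|=\sum_{m\in S}m-k(k-1)/2$ and
\[D_S(u)=\frac1{k!}\int_{(-\infty,u]^k}\Big(\det[\psi_m(u_j)]_{m\in S,\,j\le k}\Big)^2du_1\cdots du_k=\det\Big(1-\sum_{m\in S}\psi_m\otimes\psi_m\Big)_{L^2(u,\infty)}.\]
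This is the distribution function of the largest point of a determinantal process. Put
\[\theta=\sqrt{\frac{1-q}{1+q}},\qquad (q;q)_k=\prod_{j=1}^k(1-q^j).\]
Mehler's formula states that
\[\theta\,\varphi\left(\frac{\theta u-q\theta u'}{1-q}\right)=(1-q)\,e^{(u'^2-u^2)/4}\sum_{m\ge0}q^m\psi_m(u)\psi_m(u').\]
The exponential prefactors cancel in the determinant in \eqref{Fdef}, and the Cauchy--Binet formula gives
\begin{equation}\label{hermite}
F_k(\theta u)=(q;q)_k\sum_{\#S=k}q^{\|S\|}D_S(u).
\end{equation}
The sets $S=\{\lambda_j+k-j:1\le j\le k\}$ correspond to partitions $\lambda$ with at most $k$ parts, and $\|S\|$ is the size of $\lambda$. So the series converges absolutely. By continuity, \eqref{hermite} holds at $q=0$ too.

\subsection{Expected positions}
\begin{proof}[Proof of Corollary \ref{cormean} and of \eqref{m123}]
Part (a) follows from Theorems \ref{thmlimit} and \ref{thmlaw}, together with the uniform integrability noted at the end of Section \ref{limitsec}. Similarly, $\EE\ell_i(n)/(\sigma\sqrt n)\to\EE L_i(1)$. Taking expectations in \eqref{rbm} gives $\EE L_{j-1}(1)=\mu_j+q\,\EE L_j(1)$, and hence
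\[\EE L_i(1)=\sum_{j>i}q^{j-i-1}\mu_j.\]
When $b=1$, we have $\omega(g)=a\one_{\{g=1\}}$ and $\sigma/a=\sqrt{(1-a)/a}$. This proves (b).

To compute $m_k$ for $q\ne0$, expand the determinant in \eqref{Fdef}. For $\pi\in S_k$, let $W^\pi$ be the Gaussian vector for which the variables $(W^\pi_j-qW^\pi_{\pi(j)})/(1-q)$ are independent and standard normal. Then
\begin{equation}\label{mk}
m_k=\frac{(q;q)_k}{k!\,q^{k(k-1)/2}}\sum_{\pi\in S_k}\sgn(\pi)\,\frac{\EE\max_jW_j^\pi}{\prod_{l}(1-q^l)},
\end{equation}
where $l$ runs over the lengths of the cycles of $\pi$. Different cycles are independent. Two coordinates that are $j$ steps apart on a cycle of length $l$ have covariance $\theta^2(q^j+q^{l-j})/(1-q^l)$.

For centred Gaussian vectors,
\[\EE\max\{W_1,W_2\}=\tfrac12\EE|W_1-W_2|,\qquad \EE\max\{W_1,W_2,W_3\}=\tfrac14\sum_{j<l}\EE|W_j-W_l|.\]
Let $\tau=\sqrt{[3]}$. For the cycle types $(1,1)$, $(2)$, $(1,1,1)$, $(2,1)$ and $(3)$, the expected maxima are $\pi^{-1/2}$ times
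\[1,\qquad\frac{1-q}{1+q},\qquad\frac32,\qquad\frac{1-q+2\tau}{2(1+q)},\qquad\frac{3(1-q)}{2\tau},\]
respectively. Substituting in \eqref{mk} gives the stated value of $m_2$, and
\[m_3=\frac{2\tau^3-\beta}{2\sqrt\pi\,q^2(1+q)\tau},\qquad\beta=(1-q)(1+2q)(2+q).\]
This equals the expression in \eqref{m123}, because $4\tau^6-\beta^2=27q^2(1+q)^2$. Finally, the first absolute moment of $D_S$ is at most $(\sum_{m\in S}(2m+1))^{1/2}$. So $m_k$ is continuous in $q$ by \eqref{hermite}, which covers the case $q=0$.
\end{proof}

\section{A growing number of balls}\label{growsec}

In this section we prove Theorem \ref{thmtw}. We show that the function $V$ of Proposition \ref{backward}, evaluated along the discrete system, is nearly a martingale, with an error that is polynomial in $d$. We then find the asymptotics of the formula in Theorem \ref{thmlaw}.

\subsection{Regularity up to the boundary}
A direct estimate of \eqref{Udef} gives bounds that are larger than exponential in $d$. However, $V$ is also a probability, and the two facts together give polynomial bounds.

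\begin{lem}\label{markov}
Let $t>0$ and $y\in\mathcal{C}$ satisfy $|y-x|\le n^5\sqrt t$. Then every partial derivative of $V(t,\cdot)$ of order $p\le4$ at $y$ is $\preceq t^{-p/2}$.
\end{lem}
\begin{proof}
All $q$-binomial coefficients are bounded by $\prod_{j\ge1}(1+|q|^j)/(1-|q|^j)$, so $|c_{i,k}|\le C$. For $w\in\mathcal{C}$ with $|w|\le1$, consider the entire function $g(s)=V(t,y+s\sqrt t\,w)$. By Lemma \ref{contour}(a),
\[|g(s)|\le e^D\quad\text{for complex }|s|\le4,\qquad\text{where }D=\lceil Cd^2\log n\rceil\ge2.\]
Since $\mathcal{C}$ is a convex cone, Proposition \ref{backward} gives $0\le g\le1$ on $[0,1]$.

The $j$th Taylor coefficient of $g$ at $0$ is at most $e^D4^{-j}$ in modulus. The Taylor polynomial of degree $2D$ is therefore bounded by $2$ on $[0,1]$. Markov's inequality states that $\max_{[0,1]}|f'|\le2m^2\max_{[0,1]}|f|$ for a polynomial $f$ of degree at most $m$. Applying it $p$ times gives $|g^{(p)}(0)|\le2(8D^2)^p$.

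This bounds the $p$th derivative of $V$ along any direction in $\mathcal{C}$. The polarisation identity expresses a mixed derivative through derivatives along sums of the directions involved, so mixed derivatives along $\mathcal{C}$ obey the same bound up to a constant. Each basis vector is the difference of two vectors of $\mathcal{C}$ with entries in $\{0,1\}$, and the lemma follows.
\end{proof}

\subsection{Comparison with the limiting process}
Let $\tilde X(m)=(X(m)-vm)/(\sigma\sqrt n)$ and $\eta=n^{-1/6}$.

\begin{prop}\label{compare}
Suppose that $|X(0)|\le n^{1/4}$. There is a number $\delta\preceq n^{-1/12}$ such that, for $1\le i\le d$ and $|x|\le n$,
\[\PP\big(\tilde X_i(n)\le x-\delta\big)-\delta\le\PP_0\big(\sqrt{1+\eta}\,Y_i(1)\le x\big)\le\PP\big(\tilde X_i(n)\le x+\delta\big)+\delta.\]
\end{prop}
\begin{proof}
We may assume that $n$ is large. Let $t_m=1+\eta-m/n$. Condition on $X(m)$, and write $y=\tilde X(m)$, $N=N(X(m))$ and $w=\tilde X(m+1)-y$. By \eqref{tail}, we have $|y|\le n^3$ outside an event of probability $n^{-9}$. As $0\le V\le1$, that event may be ignored.

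When no ball moves by more than $\rho$, we have $|w|\preceq n^{-1/2}$. Taylor's formula on the convex set $\mathcal{C}$, the heat equation and Lemma \ref{markov} then give
\[V(t_{m+1},y+w)-V(t_m,y)-\Big(\nabla V\cdot w+\frac12\sum_{j,l}w_jw_l\,\partial_j\partial_lV-\frac1{2n}\sum_j\partial_j^2V\Big)\preceq(\eta n)^{-3/2},\]
with the derivatives taken at $(t_{m+1},y)$. By \eqref{tail} and Cauchy--Schwarz, the complementary event contributes $\preceq n^{-5}$ to the conditional expectation of the left-hand side.

We now take the conditional expectation of the bracket, using \eqref{drift} and \eqref{cov}. If the $j$th gap is at most $\rho$, then $y$ is within $\rho/(\sigma\sqrt n)$ of a point of $\mathcal{C}$ at which $y_j=y_{j+1}$. In that case \eqref{pde} and Lemma \ref{markov} give $r_j\cdot\nabla V\preceq\eta^{-1}n^{-1/2}$. The Laplacian cancels the main term of \eqref{cov}. Altogether,
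\[\EE\big(V(t_{m+1},y+w)-V(t_m,y)\,\big|\,X(m)\big)\preceq\frac{\one_{\{N\ge2\}}}{\sqrt{\eta n}}+\frac{\one_{\{N\ge1\}}}{\eta n}+(\eta n)^{-3/2}.\]
Sum over $m<n$, and apply Lemma \ref{collisions}. Lemma \ref{markov} allows us to replace $\tilde X(0)$ by $0$ at a cost $\preceq n^{-1/4}$. We obtain
\begin{equation}\label{lindeberg}
\EE V(\eta,\tilde X(n))-V(1+\eta,0)\preceq n^{-1/12}+n^{-1/3}+n^{-1/4}.
\end{equation}
By Brownian scaling, $V(1+\eta,0)$ is the middle term in the proposition.

It remains to compare $V(\eta,\cdot)$ with an indicator. Let $A=Cd^3\log n$, with $C$ large, and let $y\in\mathcal{C}$. If $x'$ is at distance at least $A\sqrt\eta$ from every $y_j$, then Lemma \ref{contour}(b) and \eqref{qid} give
\[\big|\PP_y(Y_i(\eta)\le x')-\one_{\{y_i\le x'\}}\big|\le C2^de^{-\gamma A}\le n^{-1}.\]
Every interval of length $\delta'=3dA\sqrt\eta$ contains such a point $x'$. Choose one in $[x-\delta',x]$ and one in $[x,x+\delta']$. Since a distribution function is monotone,
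\[\one_{\{y_i\le x-\delta'\}}-n^{-1}\le V(\eta,y)\le\one_{\{y_i\le x+\delta'\}}+n^{-1}.\]
As $\delta'\preceq n^{-1/12}$, the proposition follows from \eqref{lindeberg}.
\end{proof}

\subsection{Tracy--Widom asymptotics}
Let $F_{\mathrm{GUE}}$ be the Tracy--Widom distribution function. For $S_k^0=\{0,\dots,k-1\}$, the function $D_{S_k^0}$ is the distribution function of the largest eigenvalue of a $k\times k$ GUE matrix. By \cite{TW94},
\[D_{S^0_k}\big(2\sqrt k+sk^{-1/6}\big)\to F_{\mathrm{GUE}}(s).\]
The convergence is uniform in $s$, because the limit is continuous.

\begin{lem}\label{edge}
For each $s\in\mathbb{R}$, we have $\PP_0\big(Y_i(1)\le\theta(2\sqrt i+si^{-1/6})\big)\to F_{\mathrm{GUE}}(s)$ as $i\to\infty$, uniformly over $d\ge i$.
\end{lem}
\begin{proof}
Let $u=2\sqrt i+si^{-1/6}$, and let $k=i+j$ with $j\ge0$ fixed. Then $u=2\sqrt k+(s+o(1))k^{-1/6}$.

Fix a partition $\lambda$, and let $S$ be the corresponding $k$-element set. The symmetric difference of $S$ and $S^0_k$ consists of boundedly many indices, all within a bounded distance of $k$. For finite rank operators $0\le T,T'\le1$, the difference $|\det(1-T)-\det(1-T')|$ is at most the trace norm of $T-T'$. (Differentiate along the segment from $T$ to $T'$. The adjugate of $1-T$ has norm at most one.) Hence
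\[\big|D_S(u)-D_{S^0_k}(u)\big|\le\sum_{m\in S\triangle S^0_k}\int_u^\infty\psi_m^2.\]
This tends to zero. Indeed, $u/\sqrt m\to2$, and the law $\psi_m^2$, rescaled by $\sqrt m$, converges to the arcsine law on $[-2,2]$.

The sum of $|q|^{|\lambda|}$ over all partitions is finite, and the sum of $q^{|\lambda|}$ is $1/(q;q)_\infty$. Dominated convergence in \eqref{hermite} therefore gives $F_{i+j}(\theta u)\to F_{\mathrm{GUE}}(s)$. Finally, by \eqref{qid} the coefficients of the $F_k$ in Theorem \ref{thmlaw} sum to one. That of $F_{i+j}$ is at most $C|q|^{j(j+1)/2}$ in modulus, uniformly in $i$ and $d$. As $0\le F_k\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtw}]
If $\alpha$ is a small enough absolute constant and $i\le d\le n^\alpha$, then both $\eta\sqrt i$ and the number $\delta$ of Proposition \ref{compare} are $o(i^{-1/6})$. By that proposition and Lemma \ref{edge},
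\[i^{1/6}\big(\theta^{-1}\tilde X_i(n)-2\sqrt i\big)\]
converges in distribution to $F_{\mathrm{GUE}}$. It remains to note that $\sigma^2\theta^2=a(a+b)/b^2=v(1+v)$, by \eqref{params}.
\end{proof}

\section{Connections with exclusion processes and random matrices}\label{connsec}

We briefly set our formulae against earlier work. When $q=0$, each particle in \eqref{rbm} is reflected off its left neighbour. Theorem \ref{thmlaw} then reduces to the identity between Brownian queues in series and the largest GUE eigenvalue \cite{Bar,GTW}, which was derived from Pitman's transformation in \cite{OY}. For the BBS with two kinds of failure, this case occurs exactly when $a+b=1$.

When $0<q<1$, the process \eqref{rbm} is the diffusive limit of the asymmetric simple exclusion process with finitely many particles. It is studied in \cite{KPS}, and is solved by duality and the Bethe ansatz in \cite{SS}. The weights in \eqref{Udef} are those of the duality in \cite{Sch}. Mehler's kernel also appears in the large time law of a fixed particle of the exclusion process with step initial condition \cite{TW09} (see also \cite{BO}). In this range of $q$, Theorem \ref{thmlaw} should thus be seen as a continuous counterpart of the formulae in \cite{TW08,TW09}. By \eqref{hermite}, $F_k$ is then the law of the rightmost of $k$ free fermions in a harmonic trap at positive temperature. This is the random matrix model of Moshe, Neuberger and Shapiro \cite{MNS}, whose edge behaviour is analysed in \cite{Joh,LW}.

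The model of \cite{KKLL} always has $q<0$, which lies outside the range of exclusion processes. (A negative parameter of this kind does occur in the asymmetric avalanche process \cite{PIPH}.) The weights in \eqref{hermite} now alternate in sign. Nevertheless, the normalised integrand in \eqref{Fdef} is still a probability density. It is a positive multiple of $c^{-k(k-1)/2}\det[e^{cy_jy_l}]$ with $c=q/(1-q)^2$, and this is non-negative for either sign of $c$ by the total positivity of the exponential kernel.

\section{Open questions}\label{oq}

We close with some problems that our methods do not settle.

\begin{enumerate}
\item The exponent $\alpha$ in Theorem \ref{thmtw} is small. When $d$ is of order $n$, collisions of many balls are no longer rare. Do Tracy--Widom fluctuations persist in that regime, with suitably modified constants?
\item Theorem \ref{thmlaw} describes one particle at one time. For $q<0$, does the trajectory of the leading particle converge to the Airy process as $d\to\infty$?
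\item Can the whole point process with density proportional to the integrand of \eqref{Fdef} be obtained from $d$ Brownian motions by a path transformation, as it can for $q=0$?
\item If $b=1$ and $a\to1$, then $q\to-1$ and solitons become long-lived. What describes the crossover between the diffusive behaviour found here and the ballistic motion of the deterministic BBS?
\end{enumerate}

\end{document}
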